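\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ve}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Lattice points and arbitrary targets]{Lattice points in Borel sets and\\ sharp Borel--Cantelli lemmas in rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which sequences of isometries obey the Borel--Cantelli lemma for all measurable targets in a hyperbolic manifold of finite volume. They include every unbounded discrete time flow. We also count lattice points in almost every translate of an arbitrary Borel set, and deduce a zero-one law for geodesics hitting concentric balls, with arbitrary times and radii. The exponents in the error terms are optimal.
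\end{abstract}

\maketitle

\section{Introduction}

Consider measure-preserving maps $T_1,T_2,\dots$ of a probability space $(X,\mu)$ and measurable targets $B_t\subset X$. If $\sum\mu(B_t)<\infty$, then almost every $x$ has $T_tx\in B_t$ for only finitely many $t$. Suppose that the series diverges. The targets are called \emph{Borel--Cantelli} (BC) if almost every $x$ hits infinitely many of them. They are called \emph{strongly Borel--Cantelli} (sBC) if the number of hits up to time $T$ is almost surely asymptotic to $\sum_{t\le T}\mu(B_t)$.

For geodesic flows on locally symmetric spaces, the first results concerned cusp neighborhoods and are due to Sullivan \cite{Su} and to Kleinbock and Margulis \cite{KM}. Maucourant \cite{Ma} treated nested balls of radii $r_t$ in a real hyperbolic $n$-manifold of finite volume: in continuous time, the criterion is the divergence of $\int r_t^{n-1}dt$. Kleinbock and Zhao \cite{KZ} proved that in discrete time nested concentric balls with $\sum r_t^n=\infty$ are BC, under a restriction on the radii which holds, for instance, if $-\ln r_t=O(tr_t)$. This restriction was removed by Kelmer \cite{Ke}.

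We fix some notation before stating what is known. Let $\HH$ be a real, complex, quaternionic or octonionic hyperbolic space of real dimension $n\ge2$, with maximal sectional curvature $-1$. Let $d$ be its distance, $o$ a base point and $G$ its isometry group. Spheres of radius $r$ have area proportional to
\[
J(r)=(\sinh r)^{n-1}(\cosh r)^{Q-n+1},\qquad Q-n+1\in\{0,1,3,7\},
\]
so that $Q=n-1$ in the real case. Let $V=\Gamma\backslash\HH$ be a manifold of finite volume and $X=\Gamma\backslash G$. We write $\mu$ for the natural probability measures on $X$, $T^1V$ and $V$. For $x=\Gamma g\in X$ and $z\in\HH$ put $xz=\Gamma gz\in V$. Given $g_t\in G$, the projection of the orbit $(xg_t)$ to $V$ is $(xz_t)$, where $z_t=g_to$. For targets $B_t\subset V$ we therefore study
\[
S_T(x)=\#\{1\le t\le T: xz_t\in B_t\},\qquad E_T=\sum_{t=1}^T\mu(B_t).
\]

\begin{Thm}[Kelmer \cite{Ke}, Kelmer and Yu \cite{KY}]\label{known}
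Let $(g_t)$ be an unbounded one-parameter subgroup of $G$, taken at integer times, and let $B_t\subset V$ be measurable sets with $E_T\to\infty$.
\begin{itemize}
\item[(i)] If the flow is diagonalizable, or more generally if the correlations of mean zero unit vectors of $L^2(V)$ are uniformly $O(t^{-\eta})$ with $\eta>1$, then $(B_t)$ is sBC.
\item[(ii)] If $n\ge3$ and the sets $B_t$ decrease, then $(B_t)$ is BC.
\end{itemize}
\end{Thm}

For unipotent flows the hypothesis of (i) calls for a large spectral gap, and it fails on every surface. For the horocycle flow, \cite{Ke,KY} need assumptions on the rate of shrinking even to obtain BC for nested targets. Cusp neighborhoods for unipotent flows are also studied in \cite{AM,KMo,Yu}.

In this paper we remove the assumptions on the flow, on the times and on the monotonicity of the targets. We write $f\ll g$ for $f\le Cg$, and $f\asymp g$ for $f\ll g\ll f$. Define $\theta\in[\frac12,1)$ as follows. If the Laplacian of $V$ has eigenvalues in $(0,Q^2/4)$, the smallest of them is $Q^2\theta(1-\theta)$. Otherwise $\theta=\frac12$.

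We begin with two special cases of our results. Let $\phi^t$ be the geodesic flow and $\pi:T^1V\to V$ the projection.

\begin{Thm}\label{balls}
Let $p_0\in V$, let $\cT\subset[0,\infty)$ be any set, and for $t\in\cT$ let $B_t$ be a ball with center $p_0$ and any radius $r_t\in(0,1]$. Put
\[
R(s)=\sup\{r_t: t\in\cT,\ |t-s|<r_t\},\qquad \sup\emptyset=0 .
\]
The set $\{t\in\cT:\pi(\phi^tv)\in B_t\}$ is bounded for almost every $v\in T^1V$ if $\int_0^\infty R(s)^{n-1}ds<\infty$, and is unbounded for almost every $v$ otherwise.
\end{Thm}

For $\cT=[0,\infty)$ and decreasing radii this is Maucourant's criterion, and for $\cT=h\N$ it is the divergence of $\sum r_t^n$. The theorem also covers everything in between. For example, for times $\tau_k\uparrow\infty$ and non-increasing radii $r_k$, the criterion is
\begin{equation}\label{between}
\sum_k r_k^{n-1}\min(r_k,\tau_{k+1}-\tau_k)=\infty .
\end{equation}

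\begin{Thm}\label{flows}
Let $g\in G$ generate an unbounded subgroup, and let $z_t=g^to$. For any measurable sets $B_t\subset V$ with $E_T\to\infty$,
\begin{equation}\label{asymp}
S_T(x)=E_T+O\big(E_T^{\theta+\ve}\big)\quad\text{for every $\ve>0$ and almost every $x\in X$.}
\end{equation}
\end{Thm}

Thus the conclusion of Theorem \ref{known}(i) always holds, even for the horocycle flow on a surface with cusps and small eigenvalues.

Theorem \ref{balls} comes from a counting result with no regularity hypothesis. It is a hyperbolic counterpart of Schmidt's theorem \cite{Sch} on random lattices in $\R^n$. Let $|\Omega|=\int_\Omega dz$ denote the volume of $\Omega\subset\HH$ divided by that of $V$, and let $\tilde p_0\in\HH$ be a lift of $p_0$.

\begin{Thm}\label{count}
Let $\Omega_1\subset\Omega_2\subset\cdots$ be Borel subsets of $\HH$ of finite volume with $|\Omega_T|\to\infty$. Then for every $\ve>0$ and almost every $g\in G$,
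\[
\#(\Gamma\tilde p_0\cap g\Omega_T)=|\Omega_T|+O\big(|\Omega_T|^{\theta+\ve}\big).
\]
\end{Thm}

Theorem \ref{flows} comes from a description of all the sequences for which it is true. It involves a separation condition and a stronger condition of Carleson type:
\begin{gather}
\sup_s\#\{t: d(z_s,z_t)\le1\}<\infty,\tag{S}\label{S}\\
\sup_s\sum_t e^{-Qd(z_s,z_t)}<\infty.\tag{C}\label{C}
\end{gather}

\begin{Thm}\label{main}
For a sequence $(z_t)_{t\in\N}$ in $\HH$ the following are equivalent:
\begin{itemize}
\item[(a)] every sequence of measurable sets $B_t\subset V$ with $E_T\to\infty$ is BC;
\item[(b)] every such sequence satisfies \eqref{asymp};
\item[(c)] $V$ is compact and \eqref{S} holds, or $V$ is not compact and \eqref{C} holds.
\end{itemize}
Moreover, for any $V$, condition \eqref{S} implies \eqref{asymp} whenever $E_T\to\infty$ and all the targets lie in one compact set.
\end{Thm}

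For comparison, the results of \cite{KM} for general sequences concern cusp neighborhoods, and require \eqref{C} with $Q$ replaced by every positive number. The exponent $\theta$ in Theorems \ref{count} and \ref{main} cannot be lowered (Proposition \ref{sharp}), although particular sequences may allow a smaller one. Lattices with torsion are covered by passing to a torsion-free subgroup of finite index and using its exponent.

For balls $\Omega_T$, counting is classical \cite{LP}. See \cite{BB} for the spectral expansion of the variance, and \cite{CD,Vo} for recent square root cancellation in this and related problems. Our proof of Theorem \ref{count} combines B\'erard's logarithmic gain in the local Weyl law \cite{Be} with the Tomas--Stein interpolation argument \cite{To}, which has been used on hyperbolic space in \cite{GL} and elsewhere. In Theorem \ref{main} we follow \cite{Ke} in treating the small eigenvalues separately. We split off the constant terms in the cusps as Lax and Phillips do \cite{LP2}, and view them as incomplete Eisenstein series as in \cite{KMo,Yu}. The additional ingredients are the use of Carleson's embedding argument \cite{Ca} for the hits inside one horoball, and a correlation bound for distinct horoballs with no logarithmic loss.

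In \S\ref{reduction} we reduce Theorem \ref{count} and the positive part of Theorem \ref{main} to two moment bounds, which are proved in \S\ref{secvar} and \S\ref{secmom}. The remaining statements are derived in \S\ref{last}.

\section{Reduction to Theorems \ref{var} and \ref{mom}}\label{reduction}

We pass from moments to almost sure estimates by the dyadic method of G\'al and Koksma \cite{GK}.

\begin{Prop}\label{GK}
Let $\xi_t\ge0$ be functions on $X$ with $\int\xi_t\,d\mu\le1$ and $\sum_t\int\xi_t\,d\mu=\infty$. For a finite interval $I\subset\N$ put $S_I=\sum_{t\in I}\xi_t$ and $E_I=\int S_I\,d\mu$, and write $S_T,E_T$ if $I=[1,T]$. Suppose that $p\ge1$, $\alpha p\ge1$, and $\|S_I-E_I\|_p\ll(1+E_I)^\alpha$ for all $I$. Then $S_T=E_T+O(E_T^{\alpha+\ve})$ almost everywhere, for every $\ve>0$.
\end{Prop}

\begin{proof}
Let $T_k$ be the least $T\ge0$ with $E_T\ge k$, and let $Y_k=S_{T_k}-E_{T_k}$. Then $k\le E_{T_k}<k+1$, so $\|Y_l-Y_k\|_p\ll(l-k)^\alpha$ for $l>k$. Binary expansion of $k$ gives
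\[
\max_{k\le2^m}|Y_k|\le\sum_{j=0}^m\ \max_{0\le l<2^{m-j}}|Y_{(l+1)2^j}-Y_{l2^j}| .
\]
The right side has $L^p$-norm $\ll\sum_j2^{(m-j)/p}2^{j\alpha}\le(m+1)2^{m\alpha}$. By Markov's inequality and the Borel--Cantelli lemma, $Y_k=O(k^{\alpha+\ve})$ almost everywhere. The values of $T$ between $T_k$ and $T_{k+1}$ are handled by the monotonicity of $S_T$.
\end{proof}

For $F\in L^1(\HH)$ define $\Theta_F(\Gamma g)=\sum_{\gamma\in\Gamma}F(g^{-1}\gamma\tilde p_0)$. Unfolding gives $\int\Theta_F\,d\mu=\int F\,dz$.

\begin{Thm}\label{var}
If $1<p<1/\theta$, then for all real $F\in L^1(\HH)\cap L^2(\HH)$,
\[
\Big\|\Theta_F-\int F\,dz\Big\|_2\ll\|F\|_2+\|F\|_p .
\]
\end{Thm}

To deduce Theorem \ref{count}, cut $\Omega_1$ and each $\Omega_{T+1}\setminus\Omega_T$ into finitely many Borel pieces with $|\cdot|\le1$, and list the pieces in order as $C_1,C_2,\dots$. By Theorem \ref{var}, the functions $\xi_t=\Theta_{\one_{C_t}}$ satisfy $\|S_I-E_I\|_2\ll(1+E_I)^\alpha$ for every $\alpha>\theta$. Now apply Proposition \ref{GK}.

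\begin{Thm}\label{mom}
Let $B_t\subset V$ be measurable and $\xi_t(x)=\one_{B_t}(xz_t)$. Assume either \eqref{C}, or that \eqref{S} holds and all $B_t$ lie in one compact set. For every $\alpha\in(\theta,1)$ there is $p\in(1,2)$ with $\alpha p\ge1$ such that $\|S_I-E_I\|_p\ll(1+E_I)^\alpha$ for all finite intervals $I$.
\end{Thm}

Together with Proposition \ref{GK}, this gives the implication (c)$\Rightarrow$(b) and the last assertion of Theorem \ref{main}. The implication (b)$\Rightarrow$(a) is trivial, and (a)$\Rightarrow$(c) is proved in \S\ref{necessity}.

\section{Proof of Theorem \ref{var}}\label{secvar}

\subsection{Spherical functions}
We recall some standard facts; see \cite[Chapter IV]{He}. Put $\rho=Q/2$. Let $A_r$ be the operator of averaging over spheres of radius $r$, on $\HH$ or on $V$. It acts on solutions of $-\Delta f=(\rho^2+\lambda^2)f$ as multiplication by the spherical function $\Phi_\lambda(r)$, which is even in $\lambda$.

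By a \emph{height function} we mean the signed distance $b$ to a horosphere, positive inside the horoball. Applying $A_r$ to the eigenfunction $e^{(\rho+i\lambda)b}$ with $b(o)=0$ gives
\begin{equation}\label{abel}
\Phi_\lambda(r)=\big(A_re^{(\rho+i\lambda)b}\big)(o)=\int_{[-r,r]}e^{i\lambda s}\,d\kappa_r(s)
\end{equation}
for a positive measure $\kappa_r$. For real $\lambda$ and fixed $\nu\in(0,\rho]$,
\begin{equation}\label{decay}
|\Phi_\lambda(r)|\le\Phi_0(r)\ll(1+r)e^{-\rho r},\qquad\Phi_{i\nu}(r)\asymp e^{(\nu-\rho)r}.
\end{equation}
A kernel $k(d(z,w))$ acts on $L^2(\HH)$ as a spectral multiplier $\tilde k(\lambda)$, and
\begin{equation}\label{planch}
\begin{gathered}
\tilde k(\lambda)=\int_\HH (k\Phi_\lambda)(d(o,z))\,dz,\qquad k(r)=\int_0^\infty\tilde k(\lambda)\Phi_\lambda(r)\varpi(\lambda)\,d\lambda,\\
\varpi(\lambda)\asymp\lambda^2(1+\lambda)^{n-3}.
\end{gathered}
\end{equation}

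Below $\rho^2$, the spectrum of $-\Delta$ on $L^2(V)$ consists of finitely many eigenvalues of finite multiplicity (see \cite{Wa,KY}). The constants correspond to $\lambda=i\rho$. The other eigenspaces have a real orthonormal basis $(\psi_l)$, with parameters $\lambda=i\nu_l$. We write $\rho+\nu_l=Q\theta_l$, so that $\frac12<\theta_l\le\theta_1=\theta$.

\begin{Lemma}\label{ode}
Let $W_\lambda=J^{1/2}\Phi_\lambda$. For real $\lambda$,
\begin{align*}
|W_\lambda(r)|&\ll(1+r)(1+|\lambda|)^{-1/2}&&(r>0),\\
|W_\lambda(r)-W_\lambda(L)|&\ll(1+r-L)(1+|\lambda|)^{-1/2}&&(r\ge L\ge1).
\end{align*}
\end{Lemma}

\begin{proof}
Let $\lambda\ge0$ and $W=W_\lambda$. The radial eigenvalue equation reads $W''+\lambda^2W=qW$, where $q=(J^{1/2})''/J^{1/2}-\rho^2$ is $O(r^{-2})$ for $r\le1$ and $O(e^{-2r})$ for $r\ge1$. Hence $\cE=|W'+i\lambda W|$ satisfies $|\cE'|\le|qW|$.

Let $\lambda\ge1$. For $r\le1/\lambda$, \eqref{abel} gives $|\Phi_\lambda|\ll1$ and $|\Phi_\lambda'|\ll\lambda$. So $|W|\ll\lambda^{-1/2}$ there, and $\cE(1/\lambda)\ll\lambda^{1/2}$. Since $|\cE'|\le|q|\cE/\lambda$ and $\int_{1/\lambda}^\infty|q|\ll\lambda$, Gronwall's inequality gives $|W|\le\cE/\lambda\ll\lambda^{-1/2}$ for $r\ge1/\lambda$ as well.

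If $\lambda\le1$, then $|W|\ll1+r$ by \eqref{decay}, and $\cE(1)\ll1$. So for $r\ge1$ we have $|W'|\le\cE(1)+\int_1^\infty|qW|\ll1$.
\end{proof}

The next lemma is a form of the Kunze--Stein inequality.

\begin{Lemma}\label{KS}
Let $1<p\le2$, $1/p+1/p'=1$ and $\beta>1/p'$. For $F\ge0$,
\[
\iint F(z)F(w)e^{-Q\beta d(z,w)}\,dz\,dw\ll\|F\|_p^2 .
\]
If \eqref{S} holds, then also $\sum_{s,t}c_sc_te^{-Q\beta d(z_s,z_t)}\ll\|c\|_{\ell^p}^2$ for $c_t\ge0$.
\end{Lemma}

\begin{proof}
For $p=2$, use the Schur test with the function $e^{\rho b}$ and the convergence of $\int e^{-Q\beta r}\Phi_0(r)J(r)\,dr$. For $p<2$, put $P=F(z)F(w)$ and write the integrand as
\[
\big(P^{p/2}e^{-Q\beta p'd(z,w)/2}\big)^{2/p'}\,(P^p)^{1-2/p'} .
\]
Then apply H\"older's inequality and the case $p=2$. The discrete statement follows by taking $F=\sum c_t\one_{B(z_t,1/2)}$, as these balls have bounded overlap.
\end{proof}

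\subsection{Short spectral windows}
Let $\sigma$ be the spectral measure of the Dirac mass at $p_0\in V$. It is a positive measure of polynomial growth. For smooth compactly supported radial kernels $k$, the pre-trace formula says that
\begin{equation}\label{pretrace}
\sum_{\gamma\in\Gamma}k(d(\tilde p_0,\gamma\tilde p_0))=\tilde k(i\rho)+\sum_l\psi_l(p_0)^2\,\tilde k(i\nu_l)+\int_{[0,\infty)}\tilde k\,d\sigma .
\end{equation}
We need the following bound, which for compact $V$ goes back to \cite{Be}.

\begin{Lemma}\label{window}
For $\tau\ge3$ we have $\sigma([\tau,\tau+1/\ln\tau])\ll\tau^{n-1}/\ln\tau$.
\end{Lemma}

\begin{proof}
Let $\chi$ be the square of the Fourier transform of an even, nonnegative, nonzero function in $C_c^\infty(-\frac12,\frac12)$, and let $L=(\ln\tau)/(4Q)$. By the Paley--Wiener theorem,
\[
\tilde k(\lambda)=\chi(L(\lambda-\tau))+\chi(L(\lambda+\tau))
\]
comes from a smooth kernel $k$ supported in $[0,L]$. By \eqref{planch}, $k(0)\ll\tau^{n-1}/L$. On the left of \eqref{pretrace} there are $O(e^{QL})=O(\tau^{1/4})$ other nonzero terms, and each is $O(\tau^{n-3/2})$ by \eqref{planch} and Lemma \ref{ode}. The imaginary parameters contribute $O(e^{\rho L})=O(\tau^{1/8})$. Hence $\int_{[0,\infty)}\tilde k\,d\sigma\ll\tau^{n-1}/L$.

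Now $\tilde k\ge0$ on $\R$, and $\tilde k\gg1$ on an interval of length $\asymp1/L$ around $\tau$. A bounded number of such intervals cover the one in the statement.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{var}}
By density and Fatou's lemma we may take $F\in C_c^\infty(\HH)$. Put
\[
\cQ(k)=\iint F(z)F(w)k(d(z,w))\,dz\,dw .
\]
The integral $\int_GF(g^{-1}z)F(g^{-1}w)\,dg$ is a radial kernel $k_F(d(z,w))$, and $\tilde k_F(\lambda)=\cQ(\Phi_\lambda)$. Unfolding shows that $\int\Theta_F^2\,d\mu$ is the left side of \eqref{pretrace} for $k_F$. Therefore
\begin{equation}\label{varid}
\Big\|\Theta_F-\int F\,dz\Big\|_2^2=\sum_l\psi_l(p_0)^2\cQ(\Phi_{i\nu_l})+\int_{[0,\infty)}\cQ(\Phi_\lambda)\,d\sigma(\lambda).
\end{equation}
For $p<1/\theta$ the finite sum is $O(\|F\|_p^2)$, by \eqref{decay} and Lemma \ref{KS}. It remains to show that
\begin{equation}\label{tempered}
\int_{[0,\infty)}\cQ(\Phi_\lambda)\,d\sigma(\lambda)\ll\|F\|_2^2+\|F\|_p^2\qquad\text{for every }p\in(1,2).
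\end{equation}

The range $\lambda<3$ is again covered by \eqref{decay} and Lemma \ref{KS}. The rest equals $\sum_{m\ge3}\cQ(k_m)$, where $k_m=\int_{[m,m+1)}\Phi_\tau\,d\sigma(\tau)$. We smooth out $\sigma$ as follows. Fix an even real Schwartz function $\eta$ with $\hat\eta=1$ on $[-1,1]$. For $L\ge\ln m$ put
\[
\omega_{m,L}(\lambda)=\int_{[m,m+1)}\frac{\lambda^2}{\tau^2}\,L\eta(L(\lambda-\tau))\,d\sigma(\tau),\qquad k_{m,L}=\int_\R\Phi_\lambda\,\omega_{m,L}(\lambda)\,d\lambda .
\]
These kernels have three properties.

First, $k_{m,L}(r)=k_m(r)$ for $r\le L$. This follows from \eqref{abel}, because for $|s|\le L$
\[
\int_\R\lambda^2e^{i\lambda s}L\eta(L(\lambda-\tau))\,d\lambda=-\partial_s^2\big(e^{i\tau s}\hat\eta(s/L)\big)=\tau^2e^{i\tau s}.
\]

Second, $\int|\omega_{m,L}|\ll\sigma([m,m+1))\ll m^{n-1}$ by Lemma \ref{window}. Since $\rho\ge\frac12$, \eqref{decay} gives $|k_{m,L}(r)|\ll m^ne^{-r/4}$.

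Third, each subinterval of $[m,m+1)$ of length at most $1/L$ has mass $\ll m^{n-1}/\ln m$, by Lemma \ref{window}. As $\eta$ decays rapidly, for every fixed $M$
\[
|\omega_{m,L}(\lambda)|\ll\frac{L}{\ln m}\,\lambda^2m^{n-3}(1+|\lambda-m|)^{-M}.
\]
Take $M=|n-3|+2$. By \eqref{planch}, the multiplier of $k_{m,L}$ satisfies, for $\lambda>0$,
\begin{equation}\label{mult}
|\tilde k_{m,L}(\lambda)|=\frac{|\omega_{m,L}(\lambda)+\omega_{m,L}(-\lambda)|}{\varpi(\lambda)}\ll\frac{L}{\ln m}(1+|\lambda-m|)^{-2}.
\end{equation}

Now let $\delta=2/p-1>0$ and $L_j=L_j(m)=2^{j+2}(n+2/\delta)\ln m$. By the first property,
\[
k_m=k_{m,L_0}+\sum_{j\ge0}(k_{m,L_{j+1}}-k_{m,L_j}),
\]
and the sum is finite on bounded sets. The bounds \eqref{mult} for $L=L_0(m)$ have a bounded sum over $m$, so $\sum_m|\cQ(k_{m,L_0})|\ll\|F\|_2^2$.

The $j$-th difference vanishes for $r\le L_j$. By the second property, it defines an operator $L^1\to L^\infty$ of norm $\ll m^ne^{-L_j/4}\le m^{-2^{j+1}/\delta}$. Its norm on $L^2$ is $\ll2^j$ by \eqref{mult}. The Riesz--Thorin theorem gives
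\[
|\cQ(k_{m,L_{j+1}}-k_{m,L_j})|\ll2^jm^{-2^{j+1}}\|F\|_p^2 .
\]
This is summable over $j\ge0$ and $m\ge3$, which proves \eqref{tempered}. \qed

\section{Proof of Theorem \ref{mom}}\label{secmom}

\subsection{Splitting the targets}
Since $G$ acts transitively on pairs of points at a given distance, real functions $f,f'\in L^2(V)$ satisfy
\begin{equation}\label{corr}
\int_Xf(xz)f'(xz')\,d\mu(x)=\langle A_{d(z,z')}f,f'\rangle .
\end{equation}
Let $H^s$ be the domain of $(1-\Delta)^{s/2}$ in $L^2(V)$, and let $\|f\|_*=\|(1-\Delta)^{-1/8}f\|_2$ be the norm dual to that of $H^{1/4}$. Suppose that $M$ is a spectral multiplier with $|M(\lambda)|\le M_0(1+|\lambda|)^{-1/2}$ for real $\lambda$. By the spectral theorem,
\begin{equation}\label{spec}
\langle Mf,f'\rangle=M(i\rho)\mu(f)\mu(f')+\sum_lM(i\nu_l)\langle f,\psi_l\rangle\langle f',\psi_l\rangle+O(M_0\|f\|_*\|f'\|_*).
\end{equation}

The manifold $V$ is the union of a compact part and finitely many disjoint cusps $V_\fc$, which are quotients of horoballs \cite{GR}. We take the cusps so small that distinct horoballs above them are at distance at least $1$ from each other. If the targets lie in one compact set, we also take the cusps disjoint from that set. We have $V_\fc=\Sigma_\fc\times(0,\infty)$ with $\Sigma_\fc$ a closed connected manifold. The metric is $du^2+\mathsf g_u$, where
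\[
e^{-4u}\mathsf g_0\le \mathsf g_u\le e^{-2u}\mathsf g_0,
\]
and the volume form of $\mathsf g_u$ is $e^{-Qu}$ times that of $\mathsf g_0$. Extended by zero, the height $u$ is a $1$-Lipschitz function on $V$.

Let $P_\fc f$ be the function which vanishes off $V_\fc$ and equals the mean of $f$ on each level set of $u$ in $V_\fc$. Put $P_0=1-\sum_\fc P_\fc$. These operators are orthogonal projections.

\begin{Lemma}\label{eigen}
The function $P_0\psi_l$ is bounded, and on $V_\fc$ the function $P_\fc\psi_l$ is a multiple of $e^{Q(1-\theta_l)u}$.
\end{Lemma}

\begin{proof}
In a cusp $\Delta=\partial_u^2-Q\partial_u+\Delta_{\mathsf g_u}$, which commutes with taking means. So $P_\fc\psi_l$ is a combination of $e^{Q\theta_lu}$ and $e^{Q(1-\theta_l)u}$, and only the latter is square integrable.

It follows that $P_0\psi_l$ also solves the eigenvalue equation in $V_\fc$. Let $m(u)$ be its maximum modulus at height $u$. The injectivity radius there is $\gg e^{-2u}$, so elliptic estimates give $m(u)\ll e^{Cu}$ for some $C$. The level set has diameter $\ll e^{-u}$, and $P_0\psi_l$ has mean zero on it. Hence the interior gradient estimate on unit balls of $\HH$ gives $m(u)\ll e^{-u}\sup_{|u'-u|\le1}m(u')$ for $u\ge2$. After finitely many iterations we get $m\ll1$.
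\end{proof}

\begin{Lemma}\label{sob}
There is $p_1\in(8/5,2)$ such that for $p_1\le p<2$ and $f\in L^2(V)$:
\begin{itemize}
\item[(i)] if $f=P_0f$, then $\|f\|_*\ll\|f\|_p$;
\item[(ii)] if $f=P_\fc f$ vanishes for $u>j+1$, where $j\ge0$, then $\|f\|_*\ll e^{Q(1/p-1/2)j}\|f\|_p$.
\end{itemize}
\end{Lemma}

\begin{proof}
Let $\psi\in H^1$, let $U_j=\{j<u\le j+1\}\cap V_\fc$, and let $q_0=2n/(n-1)$. The Poincar\'e inequality on $(\Sigma_\fc,\mathsf g_0)$ and the Sobolev inequality on $\Sigma_\fc\times[0,1]$ give, for some constant $C$,
\[
\|P_0\psi\|_{L^2(U_j)}\ll e^{-j}\|\psi\|_{H^1(U_j)},\qquad\|P_0\psi\|_{L^{q_0}(U_j)}\ll e^{Cj}\|\psi\|_{H^1(U_j)} .
\]
By H\"older's inequality there is $q\in(2,q_0)$ with $\|P_0\psi\|_{L^q(U_j)}\ll\|\psi\|_{H^1(U_j)}$ uniformly in $j$. Sum the $q$-th powers and use the Sobolev inequality on the compact part. This shows that $P_0:H^1\to L^q$ is bounded. Interpolating with the bound on $L^2$, we find $q_1>2$ such that $P_0:H^{1/4}\to L^{q_1}$ is bounded. Duality gives (i).

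Next, the map $\psi\mapsto\one_{\{u\le j+1\}}P_\fc\psi$ is a contraction of $L^2$. By the one-dimensional Sobolev inequality on unit intervals, its norm from $H^1$ to $L^\infty$ is $\ll e^{\rho j}$. So its norm from $H^s$ to $L^{p'}$ is $\ll e^{s\rho j}$, where $s=2/p-1\le\frac14$. Duality gives (ii).
\end{proof}

From now on fix $p\in[p_1,2)$ with $(3-p)/2\le\alpha$. Then also $1/p\le\alpha$. All sums over $s$ and $t$ run over $I$, and $d_{st}=d(z_s,z_t)$. We split
\begin{equation}\label{split}
S_I(x)=\sum_t(P_0\one_{B_t})(xz_t)+\sum_\fc\sum_t(P_\fc\one_{B_t})(xz_t),
\end{equation}
and bound the deviation of each part from its mean.

\subsection{A bound on the first part of \eqref{split}}\label{first}
Here we use only \eqref{S}, which follows from \eqref{C}. Put $f_t=P_0\one_{B_t}$ and $a_t=\mu(B_t)$. Then $|f_t|\le1$ and $\|f_t\|_1\le2a_t$. By Lemmas \ref{eigen} and \ref{sob},
\[
|\langle f_t,\psi_l\rangle|=|\langle f_t,P_0\psi_l\rangle|\ll a_t,\qquad\|f_t\|_*\ll a_t^{1/p}.
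\]
The covariance of $f_s(xz_s)$ and $f_t(xz_t)$ is always at most $\sqrt{a_sa_t}$. By \eqref{S}, the pairs with $d_{st}\le1$ thus contribute $O(E_I)$ to the variance. For $d_{st}>1$, \eqref{corr}, \eqref{spec} and Lemma \ref{ode} show that the covariance is
\[
\ll e^{-Q(1-\theta)d_{st}}a_sa_t+(1+d_{st})e^{-\rho d_{st}}(a_sa_t)^{1/p}.
\]
Apply Lemma \ref{KS} with exponent $1/\alpha$ to the first term and with exponent $p$ to the second. As $a_t\le1$, the variance of the first part of \eqref{split} is
\[
\ll E_I+E_I^{2\alpha}+E_I^{2/p}\ll(1+E_I)^{2\alpha}.
\]

If the targets lie in one compact set, the second part of \eqref{split} vanishes and the proof is complete. For the rest of this section we assume \eqref{C} and fix a cusp $\fc$.

\subsection{The space of horoballs}
We use horospherical coordinates $\HH=N\times(0,\infty)$ (see \cite{CDKR}); in the real case this is the upper half-space over $N=\R^{n-1}$. The nilpotent group $N$ has a left invariant distance $\varrho$ whose balls $\cB(\zeta,R)$ have Haar measure $R^Q$. For $z=(\zeta,y)$ and $z'=(\zeta',y')$,
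\begin{equation}\label{dist}
e^{d(z,z')}\asymp\frac{(\varrho(\zeta,\zeta')+y+y')^2}{yy'} .
\end{equation}
For $\xi\in N$, the height function $b_\xi(z)=-\lim_{y'\to0}\big(d(z,(\xi,y'))+\ln y'\big)$ therefore satisfies
\begin{equation}\label{bus}
e^{b_\xi(z)}\asymp\frac{y}{(\varrho(\zeta,\xi)+y)^2}.
\end{equation}
The space $\cC$ of all height functions is homogeneous under $G$, and it has an invariant measure $db$, unique up to a scalar. Almost every $b$ has the form $b_\xi+s$ with $s\in\R$, and $db$ is proportional to $e^{-Qs}ds\,d\xi$.

Let $\cO\subset\cC$ consist of the height functions of the horoballs above $V_\fc$. We normalize $db$ by the formula
\begin{equation}\label{siegel}
\int_X\sum_{b\in\cO}\Psi(b\circ g)\,d\mu(\Gamma g)=\int_\cC\Psi\,db\qquad(\Psi\ge0).
\end{equation}
This is possible because the left side defines a $G$-invariant measure. That measure is locally finite, since a ball of given radius meets boundedly many disjoint horoballs.

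The following lemma is the only place where the full strength of \eqref{C} is used.

\begin{Lemma}\label{carl}
Assume \eqref{C} and let $1<q<2$. For finitely many numbers $c_t\ge0$,
\begin{equation}\label{carleq}
\int_N\Big(\sum_tc_te^{Qb_\xi(z_t)/q}\Big)^qd\xi\ll\|c\|_{\ell^q}^q,\qquad\sum_{s,t}c_sc_te^{-Qd_{st}/q'}\ll\|c\|_{\ell^q}^2 .
\end{equation}
\end{Lemma}

\begin{proof}
Write $z_t=(\zeta_t,y_t)$. We first claim that for every ball $\cB\subset N$ of radius $R$,
\begin{equation}\label{tent}
\sum_{t:\ \zeta_t\in\cB,\ y_t\le R}y_t^Q\ll R^Q .
\end{equation}
Among these indices choose greedily, in order of decreasing radius, a disjoint family of balls $\cB(\zeta_s,y_s)$. Each $t$ in the sum has a chosen $s$ with $y_t\le y_s$ and $\varrho(\zeta_s,\zeta_t)\le2y_s$. Then $y_t\asymp y_se^{-d_{st}}$ by \eqref{dist}. By \eqref{C}, the sum is $\ll\sum_{s\text{ chosen}}y_s^Q\le(2R)^Q$, as claimed.

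For $f\ge0$ on $N$ put $f^*(t)=\sup_{R\ge y_t}R^{-Q}\int_{\cB(\zeta_t,R)}f$. For each $t$ with $f^*(t)>a$ pick a radius $R_t\ge y_t$ at which the average exceeds $a$, and make the same greedy choice among the balls $\cB(\zeta_t,R_t)$. Applying \eqref{tent} to the doubles of the chosen balls gives
\[
\sum_{f^*(t)>a}y_t^Q\ll\sum_{s\text{ chosen}}R_s^Q\le\|f\|_1/a .
\]
Also $f^*\le\|f\|_\infty$. By the Marcinkiewicz theorem, $\sum_ty_t^Qf^*(t)^{q'}\ll\|f\|_{q'}^{q'}$. Since $q<2$, \eqref{bus} gives
\[
\int_Nf(\xi)e^{Qb_\xi(z_t)/q}\,d\xi\ll\sum_{k\ge0}(4^ky_t)^{-Q/q}(2^ky_t)^Qf^*(t)\ll y_t^{Q/q'}f^*(t).
\]
H\"older's inequality and duality now yield the first bound in \eqref{carleq}.

In particular $U=\sum_tc_ty_t^{-Q/q}\one_{\cB(\zeta_t,y_t)}$ satisfies $\|U\|_q\ll\|c\|_{\ell^q}$. The Hardy--Littlewood--Sobolev inequality on $N$ \cite[Chapter 6]{FS} states that for $1<q<2$
\[
\iint U(\xi)U(\xi')\varrho(\xi,\xi')^{-2Q/q'}\,d\xi\,d\xi'\ll\|U\|_q^2 .
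\]
On $\cB(\zeta_s,y_s)\times\cB(\zeta_t,y_t)$ we have $\varrho(\xi,\xi')^2\ll y_sy_te^{d_{st}}$ by \eqref{dist}. So the pair $(s,t)$ contributes $\gg c_sc_te^{-Qd_{st}/q'}$ to the left side. This proves the second bound.
\end{proof}

\subsection{Hits in two distinct horoballs}
We identify a function $f=P_\fc f$ on $V$ with a function of $u\in\R$ that vanishes for $u\le0$. Its lift to $\HH$ is $\sum_{b\in\cO}f\circ b$. For two such functions, and for $d(z,z')=r$, put
\[
O_r(f,f')=\int_X\ \sum_{b\ne b'\in\cO}f(b(gz))f'(b'(gz'))\,d\mu(\Gamma g).
\]

\begin{Lemma}\label{off}
Let $0\le f,f'\le1$, $a=\mu(f)$ and $a'=\mu(f')$. For all $r\ge0$,
\[
O_r(f,f')\le aa'+C\sum_qe^{-Qr/q'}(aa')^{1/q},
\]
where $q\in(1,2)$ runs over $p$ and the numbers $1/\theta_l$, and $C$ depends only on $V$, the cusps and $p$.
\end{Lemma}

\begin{proof}
By \eqref{corr} and \eqref{siegel},
\[
O_r(f,f')=\langle A_rf,f'\rangle-\int_\cC f(b(z))f'(b(z'))\,db .
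\]
Write $f=e^{\rho u}w$ and $f'=e^{\rho u}w'$. The last integral is unchanged if we average $z$ over the sphere of radius $r$ about $z'$. This replaces $f(b(z))$ by $e^{\rho u}\int w(u+s)\,d\kappa_r(s)$, where $u=b(z')$. The image of $db$ under $b\mapsto b(z')$ is a multiple of $e^{-Qu}du$. Hence \eqref{abel} and Plancherel's theorem give, for a constant $c$,
\begin{equation}\label{offspec}
O_r(f,f')=\langle A_rf,f'\rangle-c\int_\R\Phi_\lambda(r)\,\widehat w(\lambda)\overline{\widehat{w'}(\lambda)}\,d\lambda .
\end{equation}

For integers $j\ge0$, let $f_j,w_j$ be the restrictions of $f,w$ to $j<u\le j+1$, and define $f'_k$ likewise. Since $p>4/3$, the H\"older and Hausdorff--Young inequalities give
\begin{equation}\label{HY}
\Big(\int_\R\frac{|\widehat{w_j}(\lambda)|^2}{(1+|\lambda|)^{1/2}}\,d\lambda\Big)^{1/2}\ll\|w_j\|_{L^p(\R)}\ll e^{Q(1/p-1/2)j}\|f_j\|_p .
\end{equation}

Let $L=j+k+1$. Points at depths greater than $j$ and $k$ in distinct horoballs are more than $L$ apart. Hence $O_r(f_j,f'_k)=0$ for $r\le L$. For $r>L$ we may therefore subtract $(J(L)/J(r))^{1/2}O_L(f_j,f'_k)=0$. In \eqref{offspec} for $f_j,f_k'$, this replaces $\Phi_\lambda(r)$ in both terms by
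\[
M(\lambda)=J(r)^{-1/2}\big(W_\lambda(r)-W_\lambda(L)\big).
\]
We have $M(i\rho)\le1$, and $|M(i\nu_l)|\ll e^{-Q(1-\theta_l)r}$ by \eqref{decay}. For real $\lambda$, Lemma \ref{ode} gives $|M(\lambda)|\ll(1+r-L)e^{-\rho r}(1+|\lambda|)^{-1/2}$. Now \eqref{spec}, Lemma \ref{sob}(ii) and \eqref{HY} yield
\begin{align*}
O_r(f_j,f'_k)\le\mu(f_j)\mu(f'_k)&+C\sum_le^{-Q(1-\theta_l)r}|\langle f_j,\psi_l\rangle\langle f'_k,\psi_l\rangle|\\
&+Ce^{-Qr/p'}(1+r-L)e^{-Q(1/p-1/2)(r-L)}\|f_j\|_p\|f'_k\|_p .
\end{align*}

Sum over all $j,k$ with $L<r$. The first terms add up to at most $aa'$. For the second terms, use Lemma \ref{eigen}, split the integral where $e^{-Qu}=a$, and use $f\le1$ above that height:
\[
\sum_j|\langle f_j,\psi_l\rangle|\ll\int_0^\infty f(u)e^{Q(1-\theta_l)u}e^{-Qu}\,du\ll a^{\theta_l}.
\]
For the third terms, fix $L$. By the Cauchy--Schwarz inequality and since $p\le2$,
\[
\sum_{j+k=L-1}\|f_j\|_p\|f'_k\|_p\le\|f\|_p\|f'\|_p\le(aa')^{1/p}.
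\]
Finally, $\sum_{L<r}(1+r-L)e^{-Q(1/p-1/2)(r-L)}$ is bounded uniformly in $r$.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{mom}}
Now put $f_t=P_\fc\one_{B_t}$, $a_t=\mu(f_t)$, $S(x)=\sum_tf_t(xz_t)$ and $E=\sum_ta_t\le E_I$. In view of \S\ref{first}, it suffices to show that $\|S-E\|_p\ll(1+E)^\alpha$. Define $\Psi(b)=\sum_tf_t(b(z_t))$, so that
\[
S(\Gamma g)=\sum_{b\in\cO}\Psi(b\circ g),\qquad\text{and let}\qquad D(\Gamma g)=\sum_{b\in\cO}\Psi(b\circ g)^2 .
\]
Both $S$ and $D$ are bounded, because $I$ is finite.

We have $D^{p/2}\le\sum_b\Psi(b\circ g)^p$. Use \eqref{siegel}, then Minkowski's inequality in the variable $s$ of $b=b_\xi+s$ together with $f_t^p\le f_t$, and then Lemma \ref{carl}:
\begin{equation}\label{diag}
\int D^{p/2}\,d\mu\le\int_\cC\Psi^p\,db\ll\int_N\Big(\sum_ta_t^{1/p}e^{Qb_\xi(z_t)/p}\Big)^pd\xi\ll E .
\end{equation}

Let $Z=(S-E)^2-D$. By Lemma \ref{off} and the second bound in \eqref{carleq} with $c_t=a_t^{1/q}$,
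\begin{equation}\label{Z}
\int Z\,d\mu=\sum_{s,t}O_{d_{st}}(f_s,f_t)-E^2\le C'\sum_qE^{2/q}\le C''(1+E)^{2\alpha}.
\end{equation}

We claim that the negative part of $Z$ satisfies $Z_-\le3E^{2-p}D^{p/2}$. Where $D\le E^2$, this follows from $Z_-\le D$. Where $D>E^2$ and $Z<0$, we have $S<E+\sqrt D$. Since $D\le S^2$,
\[
-Z\le2ES-E^2\le3E\sqrt D\le3E^{2-p}D^{p/2},
\]
which proves the claim.

By \eqref{diag} and \eqref{Z}, it follows that $\int Z_+\,d\mu\ll(1+E)^{2\alpha}+E^{3-p}\ll(1+E)^{2\alpha}$. As $|S-E|\le\sqrt D+\sqrt{Z_+}$, we conclude that
\[
\|S-E\|_p\ll E^{1/p}+(1+E)^\alpha\ll(1+E)^\alpha .
\]
This proves Theorem \ref{mom}. \qed

\section{Proofs of Theorems \ref{balls}, \ref{flows} and \ref{main}}\label{last}

\subsection{Completion of the proof of Theorem \ref{main}}\label{necessity}
It remains to show that (a) fails if (c) does. Targets not specified below are empty.

Suppose that \eqref{S} fails. By the pigeonhole principle, there are balls of any fixed radius that contain arbitrarily many terms $z_t$. So we can find points $w_k$ and disjoint finite sets $I_k\subset\N$ with $\#I_k\ge2^{kn}$ and $d(z_t,w_k)<2^{-k}$ for $t\in I_k$. Put $B_t=B(p_0,2^{-k})$ for $t\in I_k$. Then $\sum\mu(B_t)=\infty$. A hit at a time in $I_k$ forces $xw_k\in B(p_0,2^{1-k})$, and these events have summable measures.

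Suppose that $V$ is not compact and \eqref{C} fails. Removing finitely many indices changes the sums in \eqref{C} by a bounded amount. So we can find points $w_k$ and disjoint finite sets $I_k$ with $\sum_{t\in I_k}e^{-Qd(z_t,w_k)}\ge e^{Qk}$. Put $B_t=\{u>k+d(z_t,w_k)\}$ for $t\in I_k$. Again $\sum\mu(B_t)=\infty$. A hit at a time in $I_k$ forces $u(xw_k)>k$, an event of measure $\ll e^{-Qk}$.

In both cases almost every $x$ has finitely many hits. \qed

\subsection{Proof of Theorem \ref{flows}}\label{horo}
We verify \eqref{C}. The element $g$ is loxodromic or parabolic. In the first case $d_{st}\gg|s-t|$, and \eqref{C} is clear. In the second case $g$ generates a discrete group which preserves a horosphere through $o$, so $(z_t)$ lies on a horosphere and satisfies \eqref{S}.

Every such sequence satisfies \eqref{C}. Indeed, in suitable coordinates $z_t=(\zeta_t,1)$. By \eqref{S}, there are $O(R^Q)$ indices $t$ with $\varrho(\zeta_s,\zeta_t)\le R$, for $R\ge1$. On the other hand $e^{-Qd_{st}}\asymp(1+\varrho(\zeta_s,\zeta_t))^{-2Q}$ by \eqref{dist}. Now sum over dyadic $R$. \qed

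\subsection{Proof of Theorem \ref{balls}}
Let $\Omega\subset\HH$ be a Borel set. If $|\Omega|<\infty$, then $\Gamma\tilde p_0\cap g\Omega$ is almost surely finite, since its mean size is $|\Omega|$. If $|\Omega|=\infty$, it is almost surely infinite, by Theorem \ref{count} for the sets $\Omega\cap B(o,T)$.

Let $(z_t)_{t\in\R}$ be a unit speed geodesic in $\HH$. For $\mu$-random $x\in X$, the curve $t\mapsto xz_t$ is a $\mu$-random geodesic in $V$. Put
\[
\Omega^{(j)}=\bigcup_{t\in\cT}B(z_t,jr_t),\qquad j=1,2,
\]
using open balls. Let $x=\Gamma g$. The radii are bounded and $\Gamma\tilde p_0$ is discrete. So, whether the $B_t$ are open or closed, the set of hitting times is unbounded if $\Gamma\tilde p_0\cap g\Omega^{(1)}$ is infinite, and bounded if $\Gamma\tilde p_0\cap g\Omega^{(2)}$ is finite. By the Vitali covering lemma, $|\Omega^{(2)}|\ll|\Omega^{(1)}|$.

Take Fermi coordinates $(s,y)\in\R\times\R^{n-1}$ along the geodesic. The set
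\[
\{|y|<R(s)\}=\bigcup_{t\in\cT}\{|s-t|<r_t,\ |y|<r_t\}
\]
contains $\Omega^{(1)}$, is contained in $\Omega^{(2)}$, and has volume $\asymp\int_{-1}^\infty R(s)^{n-1}ds$. The theorem follows. \qed

\medskip
To obtain \eqref{between}, note that $R\ge r_k$ on the disjoint intervals which start at $\tau_k$ and have length $\min(r_k,\tau_{k+1}-\tau_k)$. Conversely, where $R(s)>0$ it equals $r_k$ for the least $k$ with $|s-\tau_k|<r_k$. The set on which this least index is $k+1$ has length at most $\min(2r_k,\tau_{k+1}-\tau_k)$.

\subsection{Optimality of the exponent}

\begin{Prop}\label{sharp}
For every $V$, Theorem \ref{main} becomes false if the error term is replaced by $o(E_T^\theta)$. The same holds for Theorem \ref{count} with $o(|\Omega_T|^\theta)$, provided that $\psi_1(p_0)\ne0$ when $\theta>\frac12$.
\end{Prop}

\begin{proof}
First let $\theta=\frac12$. Take $B\subset V$ of measure $\frac12$, and let $B_t$ be $B$ or its complement according to independent fair coins. For each $x$ the hits are independent fair bits. The law of the iterated logarithm and Fubini's theorem give the claim for Theorem \ref{main}.

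For Theorem \ref{count}, take disjoint balls $C_t^\pm$ of equal radius, with $C_t^+\cup C_t^-$ so small that no translate of it contains two points of $\Gamma\tilde p_0$. For random signs $\epsilon_t$, the sets $\bigcup_{t\le T}C_t^{\epsilon_t}$ and $\bigcup_{t\le T}C_t^{-\epsilon_t}$ have equal volumes. For almost every $g$, the difference of their counts is a simple random walk, with $\asymp T$ steps by Theorem \ref{count}. So almost surely the two errors are not both $o(\sqrt T)$, and Fubini's theorem applies again.

Now let $\theta>\frac12$. We use the following observation, which is proved by truncating $\chi_T$. If $Y_T$ is bounded in $L^2$ and tends to $0$ in measure, and the functions $\chi_T\in L^2$ have a common distribution, then $\langle Y_T,\chi_T\rangle\to0$.

Let $(\zeta_t)$ be a maximal $1$-separated subset of $N$, ordered by distance from the identity $e$, and let $z_t=(\zeta_t,1)$. By \S\ref{horo}, \eqref{C} holds. Take $B_t=B=\{\psi_1>0\}$, so that $E_T\asymp T$. By \eqref{corr} and \eqref{decay} the covariances are $O(e^{-Q(1-\theta)d_{st}})$. Lemma \ref{carl} with $q=1/\theta$ then gives $\|S_T-E_T\|_2\ll T^\theta$. By \eqref{dist}, the point $w_T=(e,T^{1/Q})$ satisfies $e^{Qd(z_t,w_T)}\asymp T$ for all $t\le T$. Hence
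\[
\int_X(S_T(x)-E_T)\psi_1(xw_T)\,d\mu(x)=\langle\one_B,\psi_1\rangle\sum_{t\le T}\Phi_{i\nu_1}(d(z_t,w_T))\gg T^\theta .
\]
So $(S_T-E_T)/E_T^\theta$ does not tend to $0$ in measure.

Finally let $\Omega_T=B(o,T)$ and $F=\one_{\Omega_T}$. Then $\cQ(\Phi_{i\nu_l})=\tilde F(i\nu_l)^2$ and $\tilde F(i\nu_l)\asymp|\Omega_T|^{\theta_l}$. By \eqref{varid}, \eqref{tempered} and approximation, $\|\Theta_F-|\Omega_T|\|_2\ll|\Omega_T|^\theta$. Unfolding gives
\[
\int_X(\Theta_F(x)-|\Omega_T|)\psi_1(xo)\,d\mu(x)=\psi_1(p_0)\tilde F(i\nu_1),
\]
and the observation applies once more.
\end{proof}

\end{document}
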